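\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{setup}[thm]{Setup}
\newtheorem{question}[thm]{Question}
\newtheorem{application}[thm]{Application}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Pic}{\mathcal Pic}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Reg}{\mathrm{Reg}}
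\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\rS}{\mathrm S}
\newcommand{\rT}{\mathrm T}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Relative purity in arbitrary $6$-functor formalisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every $6$-functor formalism in which smooth morphisms are cohomologically smooth, the dualizing object of a smooth morphism is the Thom object of its tangent bundle. No homotopy invariance, excision, or orientation is needed. The result holds for adic spaces, for qcqs schemes and derived schemes, and for all smooth morphisms of Artin stacks, representable or not. Under a mild hypothesis, we also show that purity isomorphisms and Gysin maps exist in an essentially unique way. The proof replaces deformation to the normal cone with a computation of the stable homotopy type of the universal regular immersion.
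\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General overview}

Poincar\'e Duality for a smooth morphism $f\colon X\to Y$ in a $6$-functor formalism $\D$ consists of two statements. The first says that $f$ is \emph{cohomologically smooth}: the object $\omega_f:=f^!\one_Y$ is invertible and $f^!\simeq f^*\otimes\omega_f$, compatibly with base change. The second is a formula for $\omega_f$.

Zavyalov found the exact condition for the first statement. It holds for all smooth morphisms if and only if the projective line carries a trace-cycle theory \cite[Th.~3.3.3]{Zav}. The second statement has remained conditional. For a vector bundle $E$ with total space $p\colon \mathrm V(E)\to X$ and zero section $s$, define the \emph{Thom object}
\[
\Th(E):=s^*p^!\one_X\simeq (s^!\one_{\mathrm V(E)})^{-1}.
\]
The expected formula is $\omega_f\simeq\Th(\rT_f)$, where $\rT_f$ is the relative tangent bundle. In topology it follows from the existence of tubular neighborhoods. In algebraic geometry, the general proofs known to us deform the diagonal to its normal bundle, and then need an extra axiom to compare two fibers of the deformation.

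We show that no extra axiom is needed.

\subsection{Our results}

\subsubsection{Formulation of the questions}

We treat several geometries at once.

\begin{setup}\label{setup}
We denote by $\C$ one of the following sites:
\begin{enumerate}
\item[(a)] locally finitely presented schemes (resp.\ derived schemes) over a scheme (resp.\ derived scheme) $S$, with the Zariski topology;
\item[(b)] locally finite type adic spaces over a locally noetherian analytic adic space $S$, with the analytic topology;
\item[(c)] locally finitely presented Artin stacks (resp.\ derived Artin stacks) over a scheme (resp.\ derived scheme) $S$, with the smooth topology. We allow $r$-geometric stacks for every $r$.
\end{enumerate}
We call a $6$-functor formalism on $\C$ (see Definition~\ref{defn:6ff}) \emph{smooth} if all smooth morphisms are cohomologically smooth.
\end{setup}

\begin{question}\label{q1}
Does $\omega_f\simeq\Th(\rT_f)$ hold in every smooth $6$-functor formalism?
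\end{question}

\begin{question}\label{q2}
Does it hold for non-representable morphisms of stacks?
\end{question}

\begin{question}\label{q3}
Does every smooth $6$-functor formalism have Gysin maps for regular immersions of arbitrary codimension?
\end{question}

The first is the precise form of \cite[Question~1.2.2]{Zav}. It is answered in \cite[Th.~1.2.10]{Zav} when $\D$ is weakly $\A^1$-invariant, and when $\D$ is pre-geometric, meaning that each invertible object on $\mathbf P^1_Y$ has isomorphic restrictions to $0$ and $1$. The other two correspond to the difficulties noted in \cite[Rmk.~1.2.5]{Zav} and \cite[\S5.4]{Zav}.

\subsubsection{Our answers}

To make the answers canonical, we use one hypothesis, which only concerns finite residue fields.

\begin{defn}\label{defn:star}
A sheaf on $\C$, such as $\D$, \emph{satisfies $(*)$} if at least one of the following holds:
\begin{enumerate}
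\item locally on $S$, the structure sheaf is an algebra over a ring of finite Krull dimension all of whose residue fields are infinite;
\item the sheaf satisfies \'etale descent.
\end{enumerate}
\end{defn}

Condition $(*)$ is automatic in case (c), and in case (a) over an infinite field. It is also automatic in case (b), since a pseudo-uniformizer makes a complete Tate ring into an algebra over $\Z[t^{\pm1},(t^m-1)^{-1}:m\geq1]$.

\begin{thm}[Poincar\'e Duality; Theorems~\ref{thm:PD} and~\ref{thm:stacks}]\label{thm:intro-PD}
Let $\D$ be a smooth $6$-functor formalism on $\C$, and let $f\colon X\to Y$ be a smooth morphism.
\begin{enumerate}
\item If $\D$ satisfies $(*)$, there is a canonical equivalence, compatible with arbitrary base change,
\[
f^!(-)\simeq f^*(-)\otimes\Th(\rT_f).
\]
\item In case (a), if $X$ is qcqs, an equivalence between these functors exists without $(*)$.
\end{enumerate}
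\end{thm}

For stacks, $\rT_f$ is the tangent complex, and $\Th$ is extended additively to perfect complexes (see Construction~\ref{cons:perf}). We do not know whether the equivalence in (2) can always be chosen naturally.

\begin{thm}[Purity and Gysin maps; Theorems~\ref{thm:purity} and~\ref{thm:gysin}]\label{thm:intro-gysin}
Let $\D$ be a smooth $6$-functor formalism satisfying $(*)$. Every regular closed immersion $i\colon Z\to X$ of codimension $n\geq1$, with normal bundle $N_i$, has a Gysin map
\[
\mathrm{gys}_i\colon i_!\,\Th(N_i)^{-1}\to\one_X .
\]
These maps are natural for transversal base change, and they are the counits of adjunction for zero sections of vector bundles. These two properties determine them up to a contractible choice. They are compatible with composition. If $Z$ and $X$ are smooth over a common base, then $\mathrm{gys}_i$ is adjoint to an isomorphism $\Th(N_i)^{-1}\simeq i^!\one_X$.
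\end{thm}

Both theorems come from a statement that does not mention the six functors. A \emph{smooth pair} is an immersion $Z\to X$ of spaces that are, locally, smooth over a common base. Let $\cP$ be a sheaf of grouplike $\mathbf E_\infty$-spaces on $\C$. An \emph{invariant of smooth pairs} assigns to each smooth pair a point of $\cP(Z)$, naturally for transversal morphisms.

\begin{thm}[Theorem~\ref{thm:invariants}]\label{thm:intro-inv}
If $\cP$ satisfies $(*)$, every $\cP$-valued invariant of smooth pairs is an invariant of the normal bundle, in a way that is unique up to a contractible choice.
\end{thm}

\subsection{Applications}

\begin{application}
Let $\D$ be a smooth $6$-functor formalism satisfying $(*)$.
\begin{enumerate}
\item (\emph{Tate twists}) In cases (a) and (b), fix an invertible $L\in\D(S)$. Then $\omega_f\simeq L^{\otimes d}|_X$ for all smooth $f$ of pure dimension $d$ if and only if $\Th(E)\simeq L^{\otimes d}|_X$ for all vector bundles $E$ of rank $d$. In particular, a strong theory of first Chern classes underlying a theory of cycle maps implies Poincar\'e Duality with the Tate twist. This is \cite[Th.~1.2.13]{Zav} without the hypothesis that $\D$ be weakly $\A^1$-invariant or pre-geometric; the proof there uses that hypothesis only to obtain $\omega_f\simeq\Th(\rT_f)$.
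\item (\emph{Classifying stacks}) In case (c), let $G\to S$ be a smooth group scheme with adjoint representation $\mathfrak g$. The tangent complex of $BG\to S$ is $\mathfrak g[1]$, so its dualizing object is $\Th(\mathfrak g)^{-1}$.
\item (\emph{Comparison of Gysin maps}) Two constructions of Gysin maps in $\D$ agree as soon as both are natural for transversal base change and normalized on zero sections as in Theorem~\ref{thm:intro-gysin}.
\end{enumerate}
\end{application}

\subsection{Comparison with earlier work}

For formalisms with $\A^1$-invariance and localization, relative purity is due to Morel--Voevodsky \cite{MV}, Ayoub \cite{Ayoub}, and Cisinski--D\'eglise \cite{CD}. In that setting, Khan \cite{Khan} treats Artin stacks, and D\'eglise--Feld--Jin \cite{DFJ} treat the higher coherence of Gysin maps. Zavyalov's argument follows an idea of Clausen used in \cite[Lecture~XIII]{CS}.

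More recent work replaces $\A^1$-invariance with blow-up excision. Under this axiom, Tang \cite{Tang} constructs Gysin maps, and Annala--Hoyois--Iwasa \cite{AHI} deduce Atiyah duality. Zhang \cite{Zhang} proves $\omega_f\simeq \Th(\rT_f)$ for motivic spectra. Kipp \cite{Kipp} proves Poincar\'e Duality for oriented formalisms with elementary blow-up excision, and applies it to his syntomic formalism. These results do not need $(*)$, and several of them also prove cohomological smoothness, which for us is the hypothesis.

None of these extra axioms follows from cohomological smoothness. Over $\mathbf F_q$, the formalism $X\mapsto\mathrm{Fun}(X(\mathbf F_q),\D(\Z))$ is smooth, but it is neither weakly $\A^1$-invariant nor pre-geometric. Over a field of characteristic $0$, solid quasi-coherent sheaves on the derived scheme $X^{S^1\vee S^1}$ form a smooth formalism, because $X\mapsto X^{S^1\vee S^1}$ sends smooth morphisms to quasi-smooth ones. There the cohomology of a smooth variety is $\bigoplus_{a,b}\mathrm R\Gamma(X,\Omega^a\otimes\Omega^b)[a+b]$. It has dimension $6$ for $\mathbf P^1$, so the projective bundle formula fails. Blow-up excision fails as well, since $\mathrm H^1(\mathrm{Bl}_0\A^2,\Omega^2\otimes\Omega^2)\neq0$.

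Our proof borrows three ideas. The reduction to immersions is Verdier's diagonal trick, as in \cite[\S4.1]{Zav}. The weight argument in Section~\ref{sec:homology} is the one of Nesterenko--Suslin \cite{NS} for affine groups, in a form close to that of Schlichting \cite{Sch}. Section~\ref{sec:resolution} is modeled on Quillen's Theorem~A and resolution theorem \cite{Qui}. The new point is that the weight argument applies to the moduli of derived self-intersections, and that this controls dualizing objects.

\subsection{Strategy of the proof}

\begin{enumerate}
\item (Section~\ref{sec:flags}) The object $i^!\one$ is an invariant of smooth pairs.
\item (Section~\ref{sec:universal}) We study the stack $\fZ_n$ of regular closed immersions of codimension $n$ equipped with a section. It classifies forms of the augmented derived ring $\LSym(V[1])$, where $V$ is free of rank $n$. The scalars act with positive weights on the homotopy groups of the fiber of $\fZ_n\to B\mathrm{GL}_n$. This forces the map to be a homology equivalence when residue fields are infinite.
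\item (Section~\ref{sec:invariants}) Invariants of smooth pairs are the same as maps out of the stacks $\fZ_n$. This gives Theorem~\ref{thm:intro-inv}.
\item (Sections~\ref{sec:duality} and~\ref{sec:stacks}) We apply this to invertible objects. We work with chains of immersions throughout, which provides the coherence needed for stacks.
\end{enumerate}

\subsection{Terminology}

``Locally'' refers to the topology of $\C$, and ``affine'' means affinoid in case (b). An \emph{immersion} is a (Zariski-)closed immersion followed by an open immersion. \emph{Regular} means Koszul-regular in the classical cases and quasi-smooth in the derived cases. A \emph{Picard sheaf} is a sheaf of grouplike $\mathbf E_\infty$-spaces. Sheaves are not assumed hypercomplete, and naturality is always meant in the $\infty$-categorical sense. We write $|-|$ for geometric realizations and classifying spaces. We suppress the cardinal bounds needed to make $\C$ small.

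\section{Six functors and smooth flags}\label{sec:flags}

In this section, we record how dualizing objects behave under base change and composition.

\subsection{$6$-functor formalisms}

\begin{defn}\label{defn:6ff}
A \emph{$6$-functor formalism} on $\C$ is a lax symmetric monoidal functor $\D\colon\mathrm{Corr}(\C)\to\mathrm{Cat}_\infty$ such that each $\D(X)$ is stable, presentable, and closed, the functors $g^*$ and $g_!$ have right adjoints, and $\D$ is a sheaf for $*$-pullback.
\end{defn}

This is weaker than \cite[Def.~2.3.9]{Zav}, since we impose nothing on proper or \'etale morphisms. We write $\Pic$ for the Picard sheaf of invertible objects of $\D$, and $\omega_g:=g^!\one$ for every morphism $g$. We use two formal facts, valid for any $\C$ (see \cite[Lemmas~2.1.6 and~2.3.3]{Zav} and \cite[Lemma~4.5.13]{HM}).
\begin{enumerate}
\item[(F1)] If $L$ is invertible, the natural map $\omega_g\otimes g^*L\to g^!L$ is an isomorphism.
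\item[(F2)] Let $g'$ be the base change of $g$ along $h$, and $h'$ that of $h$ along $g$. The base change map $h'^*g^!\to g'^!h^*$ is an isomorphism if $g$ or $h$ is cohomologically smooth.
\end{enumerate}
If $\omega_p$ is invertible, (F1) gives an isomorphism
\begin{equation}\label{eq:comp}
\omega_g\otimes g^*\omega_p\simeq\omega_{pg},
\end{equation}
which is compatible with the base change maps. From now on, $\D$ is a fixed smooth $6$-functor formalism.

\subsection{Smooth flags}

\begin{defn}
A \emph{smooth chain} of length $k$ is a diagram $X=(X_0\to\dots\to X_k)$ in $\C$ such that, locally on $X_k$, there is a morphism $X_k\to Y$ making all $X_j$ smooth over $Y$. It is a \emph{smooth flag} if all its steps are immersions.

A morphism of smooth flags is \emph{transversal} if its squares are cartesian and it induces isomorphisms on the conormal bundles of all steps. We denote by $\Fl_k$ the $\infty$-category of smooth flags of length $k$ and transversal morphisms. Thus $\Fl_0=\C$, and $\Fl_1$ consists of smooth pairs.
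\end{defn}

A \emph{type} is a tuple $\n=(n_1,\dots,n_k)$ of non-negative integers, and we put $n=\sum n_j$. We split an $n$-tuple $f$ into blocks $f^{(1)},\dots,f^{(k)}$ of sizes $n_1,\dots,n_k$, and write $f^{>j}$ for $(f^{(j+1)},\dots,f^{(k)})$. For an animated ring $A$ and $f\in A^n$, the \emph{Koszul chain} $K(f)$ is the chain of derived quotients
\[
A=K(f)_k\to\dots\to K(f)_0,\qquad K(f)_j:=A\otimes^{\mathbf L}_{\Z[x]}\Z[x]/(x^{>j}),
\]
where the $n$-tuple of variables $x$ is sent to $f$.

\begin{defn}
A \emph{regular flag of type $\n$} is a chain of closed immersions $Z_0\to\dots\to Z_k$ in $\C$ such that $Z_k$ is covered by affines over which $(\cO(Z_j))_j$ is a Koszul chain. With cartesian morphisms, these form an $\infty$-category $\Reg_\n$. We denote by $\Fl_\n\subset\Reg_\n$ the full subcategory of smooth flags. Its morphisms are automatically transversal.
\end{defn}

\begin{rmk}\label{rmk:jacobian}
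We use the following standard consequences of the Jacobian criterion; for adic spaces, see \cite[\S1.6]{Hub} and \cite[\S5]{Zav2}.
\begin{enumerate}
\item The steps of a smooth flag $Z$ are regular immersions. Hence $Z$ is regular of type $\n$ near any point of $Z_0$ at which the steps have codimensions $\n$. If $Z'\to Z$ is transversal and $Z\in\Fl_\n$, then $Z'\in\Fl_\n$.
\item Let $Z_0\to Z_1$ be an immersion of smooth $Y$-spaces, cut out by $n$ functions that form a basis of the conormal bundle. Then these functions define a morphism $Z_1\to\A^n_Y$ that is smooth along $Z_0$.
\end{enumerate}
\end{rmk}

A cartesian morphism of smooth chains is \emph{admissible} if, for every step, the base change map between dualizing objects is an isomorphism. We denote by $\Ch_k$ the $\infty$-category of smooth chains and admissible morphisms.

\begin{lemma}\label{lem:admissible}
Every step $g$ of a smooth chain has an invertible dualizing object. The following morphisms are admissible:
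\begin{enumerate}
\item the base change of a smooth chain along a smooth morphism $X'_k\to X_k$;
\item the base change of a chain of smooth $Y$-spaces along any morphism $Y'\to Y$;
\item any transversal morphism of smooth flags.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is (F2), and it makes the remaining claims local. If $p$ and $pg$ are smooth, then $\omega_p$ and $\omega_{pg}$ are invertible and commute with base change. By \eqref{eq:comp}, the same holds for $\omega_g$. This gives invertibility and (2).

For (3), we may assume that $k=1$. Let $h\colon Z'\to Z$ be transversal. Working locally near a point of $Z_0$, choose a transversal morphism $e$ from $Z$ to the zero section of $\A^n_S$. Base change maps compose, so it suffices to show that $e$ and $eh$ are admissible. By Remark~\ref{rmk:jacobian}(2), each of them is locally the composition of a smooth morphism to some $\A^n_Y$ with $\A^n_Y\to\A^n_S$. These are admissible by (1) and (2).
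\end{proof}

\subsection{Dualizing objects of chains}

For an $\infty$-category $\mathcal E$ of chains, put
\[
M(\mathcal E):=\colim_{X\in\mathcal E}X_0\in\Shv(\C).
\]
This is the sheaf associated with $T\mapsto|\mathcal E(T)|$, where $\mathcal E(T)$ is the $\infty$-category of chains $X\in\mathcal E$ with a morphism $T\to X_0$. A map $M(\mathcal E)\to\cP$ is the same as a point of $\lim_{X}\cP(X_0)$, that is, an \emph{invariant} of the objects of $\mathcal E$.

Composing steps and inserting identities makes $M(\Fl_\bullet)$ and $M(\Ch_\bullet)$ into simplicial sheaves, both final in degree $0$. Lemma~\ref{lem:admissible} gives a map $M(\Fl_\bullet)\to M(\Ch_\bullet)$.

Let $B_\bullet\Pic$ be the bar construction, written as $B_k\Pic=\Pic^{k+1}/\Pic$ for the diagonal action. We identify $B_1\Pic$ with $\Pic$ by $(L_0,L_1)\mapsto L_0\otimes L_1^{-1}$. The next construction packages \eqref{eq:comp} and its higher coherences; see \cite{Fis} for related results.

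\begin{construction}\label{cons:omega}
Let $X\in\Ch_k$. The $!$-pushforwards along $X$ classify a cocartesian fibration over $[k]$, which is also cartesian. Let $\mathrm{Dual}(X)$ be the space of its cartesian sections with invertible values. Its points are tuples of invertible objects $L_j\in\D(X_j)$ with maps $g_{j,!}L_{j-1}\to L_j$ whose adjoints are isomorphisms, where $g_j$ are the steps of $X$.

The projection formula gives an action of $\Pic(X_k)$ on $\mathrm{Dual}(X)$. By (F1) and Lemma~\ref{lem:admissible}, evaluation at $k$ is an equivariant equivalence $\mathrm{Dual}(X)\simeq\Pic(X_k)$. Given $T\to X_0$, pulling all the $L_j$ back to $T$ therefore gives
\[
*\simeq\mathrm{Dual}(X)/\Pic(X_k)\longrightarrow\Pic(T)^{k+1}/\Pic(T).
\]
This map is natural in $T$, for restriction along maps $[l]\to[k]$, and for pullback along admissible morphisms. Indeed, the actions and their functoriality are obtained by applying $\D$ to the commutative algebra $X_k$ and its modules $X_j$ in $\mathrm{Corr}(\C)$, and admissibility ensures that pullback preserves $\mathrm{Dual}$. Taking the colimit over $\Ch_k(T)^{\mathrm{op}}$, we get a map of simplicial sheaves
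\[
\omega_\bullet\colon M(\Ch_\bullet)\to B_\bullet\Pic .
\]
In degree $1$ it is $g\mapsto\omega_g$, and in degree $2$ it encodes \eqref{eq:comp}.
\end{construction}

\section{The universal flag}\label{sec:universal}

In this section, we study the moduli of regular flags over $\Z$. We fix a type $\n$, and all rings are animated.

Let $\mathcal T$ be the $\infty$-topos of Zariski sheaves on finitely presented rings. We extend its objects to all rings by filtered colimits. The extensions are again Zariski sheaves, and evaluation on a local ring is a point of $\mathcal T$.

\subsection{Presentation by smooth flags}

\begin{defn}
Let $\fX_\n(A)$ be the space of chains of rings $A=B_k\to\dots\to B_0$ that are isomorphic to Koszul chains locally on $\Spec A$. Let $\fZ_\n(A)$ be the space of such chains together with an $A$-algebra map $B_0\to A$.
\end{defn}

The $A$-algebras $B_j$ are finitely presented, so both functors belong to $\mathcal T$. The assignment $f\mapsto K(f)$ defines an effective epimorphism $\kappa\colon\A^n\to\fX_\n$. The pullback of $\fZ_\n$ along $\kappa$ is the origin.

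\begin{lemma}\label{lem:generators}
Let $B\in\fX_\n(A)$. Put $I_j=\fib(A\to B_j)$ and $I=\bigoplus_{j=1}^kI_{j-1}^{\oplus n_j}$. The space of pairs consisting of $f\in A^n$ and a map $K(f)\to B$ of chains under $A$ is $\Omega^\infty I$. Such a map is an isomorphism if and only if, for every $j$, the resulting lifts of $f^{>j}$ generate $\pi_0I_j$.
\end{lemma}

\begin{proof}
Extending $K(f)_j\to B_j\to B_{j-1}$ to $K(f)_{j-1}$ amounts to giving a nullhomotopy of $f^{(j)}$ in $B_{j-1}$. This proves the first claim.

The condition in the second claim is clearly necessary. If it holds, then $K(f)_j\to B_j$ is an isomorphism on $\pi_0$. Since $\pi_1\mathbf L_{B_j/A}=\pi_0(I_j\otimes_AB_j)$, it also induces a surjection on conormal modules. These are locally free of the same rank, so the surjection is an isomorphism. Thus $\mathbf L_{B_j/K(f)_j}=0$, and $K(f)_j\simeq B_j$ by \cite[\S25.3.6]{SAG}. (Compare \cite[\S2.3]{KR}.)
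\end{proof}

\begin{prop}\label{prop:generation}
The final object of $\mathcal T_{/\fX_\n}$ lies in the full subcategory generated under colimits by the objects
\[
W\subset\A^n\times\A^m\to\A^n\xrightarrow{\kappa}\fX_\n,
\]
where $m\geq0$ and $W$ is an open subscheme.
\end{prop}

\begin{proof}
Since $\fX_\n$ is the colimit of the \v Cech nerve of $\kappa$, it suffices to treat the $p$-th term $U_p$ of this nerve. By Lemma~\ref{lem:generators}, $\kappa$ identifies $\A^n$ with an open subfunctor of $\Omega^\infty I$ over $\fX_\n$. Hence $U_p$, viewed over $\A^n=\Spec\Z[x]$ by the first projection, is an open subfunctor of
\[
A\mapsto\Omega^\infty(J\otimes^{\mathbf L}_{\Z[x]}A),\qquad J:=\kappa^*I^{\oplus p}.
\]
The module $J$ is a finite direct sum of ideals of $\Z[x]$, so it has a simplicial resolution by free modules of finite ranks $m_q$. On connective modules, $\Omega^\infty$ commutes with geometric realizations. So the displayed functor is $|\A^n\times\A^{m_\bullet}|$. Colimits in $\mathcal T$ are universal, and therefore $U_p$ is the geometric realization of open subschemes $W_q\subset\A^n\times\A^{m_q}$.
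\end{proof}

\subsection{Homology over local rings}\label{sec:homology}

Put $E_j=\cO^{n_j}$ and $V_j=E_{j+1}\oplus\dots\oplus E_k$. Let $P\subset\mathrm{GL}_n$ be the stabilizer of the filtration $V_\bullet$. Taking conormal modules at the augmentation defines
\[
\nu\colon\fZ_\n\to BP,\qquad B\mapsto\bigl(\mathbf L_{B_j/A}[-1]\otimes_{B_j}A\bigr)_j .
\]
This map has the section $V_\bullet\mapsto\LSym(V_\bullet[1])$. We consider the Zariski sheaf of spectra
\[
\G:=\fib\bigl(\Sigma^\infty_+\fZ_\n\to\Sigma^\infty_+BP\bigr).
\]
The next proposition is the key computation of the paper.

\begin{prop}\label{prop:local}
Let $A$ be a local ring. Then $\pi_i\G(A)=0$ for $i\leq0$. For every $q$ there is a constant $c(n,q)$ such that $\pi_i\G(A)=0$ for $i\leq q$ whenever the residue field of $A$ has more than $c(n,q)$ elements.
\end{prop}

\begin{proof}
Put $R=\pi_0A$. Let $F$ be the fiber of $\fZ_\n(A)\to BP(A)$, pointed by the section. The space $BP(A)$ is connected, and the scalars $R^\times\to\pi_1BP(A)$ act on $F$ up to pointed homotopy.

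\smallskip
\emph{Step 1. The space $F$ is simply connected, and $\pi_mF=\bigoplus_{w=1}^{n-1}M_{m,w}$ for $R$-modules $M_{m,w}$ on which $u\in R^\times$ acts by $u^w$.}

Since $A$ is local, a point of $\fZ_\n(A)$ is isomorphic to a Koszul chain $K(f)$ together with a nullhomotopy of $f$. It is therefore isomorphic to $K(0)=\LSym(V_\bullet[1])$ with its standard augmentation. So $\fZ_\n(A)$ is the classifying space of the automorphism group of this augmented chain.

We have $\LSym^r(V[1])\simeq(\wedge^rV)[r]$ by \cite[Prop.~25.2.4.2]{SAG}. Since the chain is free, its space of augmented endomorphisms is
\[
\prod_{j=1}^k\Map_A\Bigl(E_j[1],\bigoplus_{r=1}^n(\wedge^rV_{j-1})[r]\Bigr).
\]
The map induced by $\nu$ is the projection to the terms with $r=1$. An endomorphism is an isomorphism on $\pi_0$, so it is invertible exactly when this linear part is invertible. Thus
\[
\Omega F\simeq\prod_{j=1}^k\prod_{r=2}^n\Omega^\infty\bigl(\Hom_A(E_j,\wedge^rV_{j-1})[r-1]\bigr).
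\]
This space is connected. Conjugation by $u$ multiplies the source by $u^{-1}$ and the target by $u^r$, so it acts on the $r$-th factor by $u^{r-1}$. Finally, $F$ is connected because $\fZ_\n(A)$ is connected and $\nu$ has a section.

\smallskip
\emph{Step 2. Let $t\geq1$, and let $\mathbf F$ be a field. If the residue field of $R$ has more than $2^{nt}$ elements, some $s\in\Z[R^\times]$ of augmentation $1$ acts nilpotently on $\mathrm H_t(F;\mathbf F)$.}

For a graded abelian group $\pi$, put
\[
H(\pi):=\mathrm H_t\Bigl(\prod_{m=2}^tK(\pi_m,m);\mathbf F\Bigr).
\]
The Serre spectral sequences of the Postnikov tower give $\mathrm H_t(F;\mathbf F)$ a finite $R^\times$-stable filtration whose graded pieces are subquotients of $H(\pi_*F)$. So it suffices to find an $s$ that kills $H(\pi_*F)$.

We have $H(0)=0$. By the K\"unneth formula, the $(t+1)$-st cross effect of $H$ is the degree $t$ part of a tensor product of $t+1$ reduced homologies of connected spaces. It therefore vanishes. Hence $H$ acts on $\Hom$-groups by polynomial maps of degree at most $t$, in the sense that $(t+1)$-fold differences vanish \cite[\S\S8--9]{EM}.

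Let every $u\in R$, unit or not, act on $M_{m,w}$ by $u^w$. This is a polynomial map $R\to\End(\pi_*F)$ of degree at most $n$. Its composition $\varphi\colon R\to\End H(\pi_*F)$ with $H$ is polynomial of degree at most $nt$, and $\varphi(0)=0$. So, for any $u_0,\dots,u_{nt}\in R$, we have
\[
\sum_{\varnothing\neq I\subset\{0,\dots,nt\}}(-1)^{|I|+1}\varphi(u_I)=0,\qquad u_I:=\sum_{i\in I}u_i .
\]
We choose the $u_i$ successively so that all these $u_I$ are units. This is possible because each choice excludes at most $2^{nt}$ residue classes. Then $s=\sum_{I\neq\varnothing}(-1)^{|I|+1}[u_I]$ has augmentation $1$ and kills $H(\pi_*F)$.

\smallskip
\emph{Step 3. End of the proof.}

Scalars commute with all automorphisms of a filtered module, so each $u\in R^\times$ defines a self-homotopy of the identity of $BP(A)$. Hence $u$ acts on the local system $\mathrm H_t(F;\mathbf F)$ and induces the identity on
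\[
\mathrm H_*\bigl(BP(A);\mathrm H_t(F;\mathbf F)\bigr).
\]
The element $s$ of Step 2 acts on this group both as the identity and nilpotently, so the group vanishes.

Take $c(n,q)=2^{n(q+1)}$. The Serre spectral sequence of $\nu$ and the existence of a section show that $\mathrm H_i(\G(A);\mathbf F)=0$ for all $i\leq q+1$ and all fields $\mathbf F$. Thus $\mathrm H_i(\G(A);\Z)=0$ for $i\leq q$. For every local $A$, the spectrum $\G(A)$ is $1$-connective, since $\nu$ is a split map of connected spaces. The Hurewicz theorem finishes the proof.
\end{proof}

\begin{rmk}
The map $\nu$ itself is not an equivalence. For $k=1$ and $A$ discrete, Step 1 gives $\pi_2F=\Hom(V_0,\wedge^2V_0)$. This is the coefficient sheaf of the obstruction found by Arinkin--C\u ald\u araru \cite{AC} to linearizing a derived self-intersection. It is therefore important that our invariants take values in infinite loop spaces.
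\end{rmk}

\subsection{Globalization}

We use that a spectral space of finite Krull dimension has finite homotopy dimension \cite[Th.~3.12]{CM}. In particular, sheaves on it are hypercomplete, and their descent spectral sequences converge.

\begin{prop}\label{prop:global}
\begin{enumerate}
\item Let $\Lambda$ be a discrete ring of finite Krull dimension whose residue fields are infinite. Then $\G(A)=0$ for every $\Lambda$-algebra $A$.
\item The \'etale sheafification of $\G$ is zero.
\item For every qcqs derived scheme $X$, we have $\pi_0\G(X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By passing to filtered colimits, we may assume that $A$ is finitely presented over $\Lambda$. Then $\Spec A$ has finite dimension, and all stalks of $\G$ on it vanish by Proposition~\ref{prop:local}.

(2) Fix a prime $\ell$ and work over $\Z[1/\ell]$. Let $\Lambda_r$ be the integral closure of $\Z[1/\ell]$ in the $r$-th layer of the cyclotomic $\Z_\ell$-extension of $\mathbf Q$. It is a Galois cover with group $\Gamma_r=\Z/\ell^r$. The ring $\Lambda=\colim\Lambda_r$ has dimension $1$. Its residue fields are infinite, because every prime $p\neq\ell$ has infinite order in $\Z_\ell^\times$.

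Put $\G'=\G[1/\ell]$. The map
\[
\G'(A)\to\G'(A\otimes\Lambda_r)^{h\Gamma_r}
\]
is an equivalence whenever $A$ admits a map from $\Lambda_r$, since then $A\otimes\Lambda_r\simeq\prod_{\Gamma_r}A$. So it becomes an equivalence after \'etale sheafification, and so does its colimit over $r$. As $\ell$ is inverted, the homotopy groups of the target are the $\Gamma_r$-invariants of $\pi_*\G'(A\otimes\Lambda_r)$. Their colimit embeds into $\pi_*\G'(A\otimes\Lambda)$, which is zero by (1).

Thus the \'etale sheafification of $\G[1/\ell]$ vanishes over $\Z[1/\ell]$. Using two distinct primes $\ell$ and $\ell'$, we see that the \'etale sheafification of $\G$ vanishes over $\Z[1/\ell\ell']$. These rings cover $\Spec\Z$.

(3) Let $\mathcal F_i$ be the $i$-th homotopy sheaf of $\G$ on $X$. By Proposition~\ref{prop:local}, $\mathcal F_0=0$, and $\mathcal F_i$ is supported on the set of points whose residue field has at most $c(n,i)$ elements. On an affine open, this set is the union, over prime powers $e\leq c(n,i)$, of the common zero loci of all functions $a^e-a$. So it is closed. It has dimension at most $0$, hence is profinite. Therefore $\mathcal F_i$ has no higher cohomology on any quasi-compact open subset.

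We claim that $\pi_i\G(X)\to\Gamma(X,\mathcal F_i)$ is bijective for all $i$. For the spectrum of a finitely presented ring, this follows from the descent spectral sequence. Both sides commute with filtered colimits of rings, so the claim holds for all affine $X$. If it holds for quasi-compact opens $U$, $V$, and $U\cap V$, then it holds for $U\cup V$ by Mayer--Vietoris, because $\mathrm H^1(U\cup V,\mathcal F_{i+1})=0$. Induction on the size of an affine cover proves the claim, first for separated $X$ and then in general. Now take $i=0$.
\end{proof}

\section{Invariants of smooth flags}\label{sec:invariants}

In this section, we transport the results of Section~\ref{sec:universal} to $\C$.

For $F\in\mathcal T$, let $F_\C$ be the sheaf on $\C$ associated with $T\mapsto F(\cO(T))$. The objects of $\C$ are locally ringed, so $F\mapsto F_\C$ preserves colimits and finite limits. It sends an open subscheme of $\A^m$ to its preimage in $\A^m_S$.

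\subsection{The classifying sheaf of flags}

\begin{lemma}\label{lem:ff}
There is a fully faithful functor $\Reg_\n\to\C_{/(\fX_\n)_\C}$, given by $Z\mapsto Z_k$, such that the pullback of $(\fZ_\n)_\C$ to $Z_k$ is $Z_0$.
\end{lemma}

\begin{proof}
In the derived cases, $(\fX_\n)_\C$ classifies regular flags by definition.

In the classical cases, local equations $f$ of a regular flag $Z$ define local sections $K(f)$ of $(\fX_\n)_\C$. Each $K(f)_j$ is an ordinary quotient of the ring of functions. This remains true on further affine covers, since covers are flat. Let $f'$ be any other tuple of functions. By Lemma~\ref{lem:generators}, the space of isomorphisms $K(f')\simeq K(f)$ is contractible if $f'^{>j}$ generates the ideal of $Z_j$ for every $j$, and it is empty otherwise. This condition is local, so the same description holds after sheafification.

It follows that the sections $K(f)$ glue uniquely. It also follows that a morphism $Z'_k\to Z_k$ lifts to a morphism over $(\fX_\n)_\C$ exactly when it pulls $Z$ back to $Z'$, and that the lift is then unique. The last assertion holds because $\kappa$ pulls $\fZ_\n$ back to the origin.
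\end{proof}

\begin{prop}\label{prop:density}
For $\mathcal E=\Fl_\n$ and for $\mathcal E=\Reg_\n$, we have
\[
\colim_{Z\in\mathcal E}Z_k\simeq(\fX_\n)_\C\qquad\text{and}\qquad M(\mathcal E)\simeq(\fZ_\n)_\C .
\]
\end{prop}

\begin{proof}
Let $r\colon\mathcal E\to\C_{/(\fX_\n)_\C}$ be the fully faithful functor of Lemma~\ref{lem:ff}. Anything smooth over an object of $\mathcal E$ is again in $\mathcal E$. So $\mathcal E$ inherits a topology, and restriction along $r$ commutes with sheafification. Hence
\[
r^*\colon\Shv(\C)_{/(\fX_\n)_\C}\to\Shv(\mathcal E)
\]
preserves colimits. Let $r_!$ be its left adjoint. The counit $r_!r^*F\to F$ is an equivalence for $F\in\mathcal E$, and therefore on the subcategory generated by $\mathcal E$ under colimits.

The objects $W_\C$ from Proposition~\ref{prop:generation} are smooth flags, so this subcategory contains the final object. For the final object, the counit is the first map in the statement. Pulling it back to $(\fZ_\n)_\C$ gives the second equivalence.
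\end{proof}

\begin{lemma}\label{lem:types}
The natural map $\coprod_\n M(\Fl_\n)\to M(\Fl_k)$ is an equivalence, where $\n$ runs over types of length $k$.
\end{lemma}

\begin{proof}
For $Z\in\Fl_k$, let $Z_0^\n\subset Z_0$ be the open and closed locus where the codimensions are $\n$. Then $M(\Fl_k)=\coprod_\n\colim_ZZ_0^\n$.

Fix $\n$. Let $\mathcal E$ be the $\infty$-category of pairs $(Z,U)$, where $U\subset Z_k$ is open, $U\cap Z_0=Z_0^\n$, and $Z|_U\in\Fl_\n$. Its morphisms are transversal morphisms carrying one open into the other. By Remark~\ref{rmk:jacobian}(1), such opens exist, and they are stable under intersections and transversal pullback. So $\mathcal E\to\Fl_k$ is a cartesian fibration with weakly contractible fibers, and hence is cofinal \cite[Lemma~4.1.3.2]{HTT}.

The functor $\mathcal E\to\Fl_\n$ given by $(Z,U)\mapsto Z|_U$ is right adjoint to $Z\mapsto(Z,Z_k)$, so it is cofinal too. Thus $\colim_ZZ_0^\n\simeq M(\Fl_\n)$.
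\end{proof}

\subsection{Reduction to the normal bundle}

Let $\rS_\bullet\Vect$ be the sheaf of Waldhausen constructions of vector bundles. A point of $\rS_k\Vect$ is a filtered bundle $0=E_{00}\subset\dots\subset E_{0k}$, with subquotients $E_{ij}=E_{0j}/E_{0i}$. The normal bundles of the immersions $Z_i\to Z_j$ define a simplicial map
\[
N\colon M(\Fl_\bullet)\to\rS_\bullet\Vect .
\]
In each degree, $N$ has a section $\sigma$, which sends a filtered bundle to the flag of total spaces.

\begin{thm}\label{thm:invariants}
Let $\cP$ be a Picard sheaf on $\C$.
\begin{enumerate}
\item If $\cP$ satisfies $(*)$, then for every $k$ the map
\[
N^*\colon\Map(\rS_k\Vect,\cP)\to\Map(M(\Fl_k),\cP)
\]
is an equivalence, with inverse $\sigma^*$.
\item In case (a), let $\alpha\colon M(\Fl_k)\to\cP$ be any invariant, and let $Z$ be a smooth flag with $Z_0$ qcqs. Then $\alpha(Z)\simeq\alpha(\sigma NZ)$ in $\cP(Z_0)$.
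\end{enumerate}
\end{thm}

\begin{proof}
Write $\cP=\Omega^\infty\mathcal H$ for a sheaf of spectra $\mathcal H$. If $\cP$ satisfies \'etale descent, we can choose $\mathcal H$ to satisfy it too. By Proposition~\ref{prop:density} and Lemma~\ref{lem:types}, after dualizing vector bundles, $N$ is the coproduct over $\n$ of the maps $\nu_\C$. So the fiber of $\Sigma^\infty_+N$ is the direct sum over $\n$ of the sheaves $\G_\C$.

For (1), it suffices to show that the mapping spectrum from $\G_\C$ to $\mathcal H$ vanishes. Under the first alternative of $(*)$, Proposition~\ref{prop:global}(1) shows that $\G_\C$ is zero locally on $S$, and hence is zero. This covers case (b). Under the second alternative, the direct image of $\mathcal H$ to $\mathcal T$ is an \'etale sheaf, and we conclude by adjunction and Proposition~\ref{prop:global}(2).

For (2), we may assume that the type is constant. The flags $Z$ and $\sigma NZ$ define two classes in $\pi_0(\Sigma^\infty_+\fZ_\n)(Z_0)$ with the same image under $\nu$. Their difference comes from $\pi_0\G(Z_0)$, which vanishes by Proposition~\ref{prop:global}(3). So their images in $\pi_0\mathcal H(Z_0)$ agree.
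\end{proof}

\section{Purity and Poincar\'e Duality}\label{sec:duality}

In this section, we apply Theorem~\ref{thm:invariants} to the smooth $6$-functor formalism $\D$.

\subsection{The dualizing object}

\begin{thm}[Relative purity]\label{thm:purity}
Suppose that $\D$ satisfies $(*)$.
\begin{enumerate}
\item There is an isomorphism $i^!\one\simeq\Th(N_i)^{-1}$, natural in the smooth pair $i$, that restricts to the tautological one on zero sections. The space of such isomorphisms is contractible.
\item Up to a contractible choice, there is a unique simplicial map $\theta_\bullet\colon\rS_\bullet\Vect\to B_\bullet\Pic$ together with an equivalence $\omega_\bullet\simeq\theta_\bullet\circ N$ on $M(\Fl_\bullet)$. In degree $1$, it recovers (1).
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:admissible}, $i\mapsto i^!\one$ is a map $M(\Fl_1)\to\Pic$. Its restriction along $\sigma$ is $E\mapsto\Th(E)^{-1}$. The same is true of $i\mapsto\Th(N_i)^{-1}$. Since $\sigma^*$ is an equivalence by Theorem~\ref{thm:invariants}(1), we get (1).

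The space of simplicial maps from a simplicial sheaf $K_\bullet$ to $B_\bullet\Pic$ is a limit of the spaces $\Map(K_k,B_l\Pic)\simeq\Map(K_k,\Pic)^l$. Theorem~\ref{thm:invariants}(1) shows that $N$ induces an equivalence on each of them, and hence on the limit. This gives (2).
\end{proof}

The map $\theta_\bullet$ expresses the additivity of Thom objects in exact sequences. Part (2) says that purity is coherently compatible with compositions of any length.

\begin{lemma}\label{lem:diagonal}
For a smooth morphism $f\colon X\to Y$ with diagonal $\Delta_f$, there is an isomorphism $\omega_f\simeq\omega_{\Delta_f}^{-1}$, natural for base change.
\end{lemma}

\begin{proof}
Let $p_1,p_2\colon X\times_YX\to X$ be the projections. By (F2), $\omega_{p_1}\simeq p_2^*\omega_f$. Now apply \eqref{eq:comp} to $p_1\Delta_f=\mathrm{id}$.
\end{proof}

\begin{thm}\label{thm:PD}
Theorem~\ref{thm:intro-PD} holds in cases (a) and (b).
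\end{thm}

\begin{proof}
Since $\D$ is smooth, it suffices to identify $\omega_f$. The diagonal $\Delta_f$ is a smooth pair with normal bundle $\rT_f$, and base change in $Y$ induces a transversal morphism of diagonals. Under $(*)$, Lemma~\ref{lem:diagonal} and Theorem~\ref{thm:purity}(1) give natural isomorphisms
\[
\omega_f\simeq\omega_{\Delta_f}^{-1}\simeq\Th(\rT_f).
\]
If $X$ is qcqs in case (a), the second isomorphism exists without $(*)$, by Theorem~\ref{thm:invariants}(2) applied to $i\mapsto i^!\one$.
\end{proof}

\subsection{Gysin maps}

For $n\geq1$, the objects of $\Reg_{(n)}$ are the regular closed immersions of codimension $n$, and its morphisms are the transversal base changes. We write $\theta(E)=\Th(E)^{-1}$.

\begin{thm}\label{thm:gysin}
Suppose that $\D$ satisfies $(*)$. Up to a contractible choice, there is a unique system of maps $\mathrm{gys}_i\colon i_!\theta(N_i)\to\one$, natural in $i\in\Reg_{(n)}$, that restricts to the counits on zero sections. For a smooth pair, $\mathrm{gys}_i$ is adjoint to the purity isomorphism. For regular closed immersions $Z_0\xrightarrow{j}Z_1\xrightarrow{i}Z_2$, the map $\mathrm{gys}_{ij}$ is naturally homotopic to
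\[
i_!j_!\theta(N_{ij})\simeq i_!\bigl(j_!\theta(N_j)\otimes\theta(N_i)\bigr)\xrightarrow{\mathrm{gys}_j}i_!\theta(N_i)\xrightarrow{\mathrm{gys}_i}\one .
\]
\end{thm}

\begin{proof}
Let $\n$ be any type. For $Z\in\Reg_\n$, write $\iota\colon Z_0\to Z_k$ for the composite. Since $\D$ is a sheaf, Proposition~\ref{prop:density} shows that the restriction functor
\[
\lim_{Z\in\Reg_\n}\D(Z_k)\to\lim_{Z\in\Fl_\n}\D(Z_k)
\]
is an equivalence. By base change, the objects $\iota_!\theta(N_\iota)$ form an object of the source. So a natural system of maps $\iota_!\theta(N_\iota)\to\one$ on $\Reg_\n$ is the same as such a system on $\Fl_\n$.

By adjunction and Theorem~\ref{thm:purity}(1), the space of systems on $\Fl_\n$ is $\Map(M(\Fl_\n),\cP)$, where $\cP(T)=\Map_{\D(T)}(\one,\one)$. This is a Picard sheaf under addition, and it satisfies $(*)$. By Theorem~\ref{thm:invariants}(1), restriction along $\sigma$ is an equivalence on this space.

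For $\n=(n)$, this proves existence and uniqueness. The normalized system corresponds to the constant section $\mathrm{id}\in\cP$, so it is adjoint to purity on smooth pairs. For types of length $2$, the two maps in the last assertion agree naturally on smooth flags by Theorem~\ref{thm:purity}(2). Hence they agree on all regular flags.
\end{proof}

\section{Poincar\'e Duality for Artin stacks}\label{sec:stacks}

In this section, we work in case (c), where $(*)$ always holds. The diagonal of a smooth morphism need not be an immersion. We get around this with a resolution theorem for smooth morphisms.

We use the following observation twice. If $K_\bullet$ is a simplicial sheaf with $K_0=*$, then simplicial maps $K_\bullet\to B_\bullet\Pic$ are the same as pointed maps $|K_\bullet|\to B\Pic$. This holds because $B_\bullet\Pic$ is the \v Cech nerve of $*\to B\Pic$.

\subsection{Thom objects of perfect complexes}

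\begin{construction}\label{cons:perf}
The map $|\rS_\bullet\Vect|\to|\rS_\bullet\Perf|$ is an equivalence of sheaves. Indeed, over any animated ring, finite projective modules and perfect complexes have the same $K$-theory; see \cite[Th.~1.11.7]{TT} for discrete rings and \cite{Fon} in general. So the map of Theorem~\ref{thm:purity}(2) extends uniquely to
\[
\theta_\bullet\colon\rS_\bullet\Perf\to B_\bullet\Pic .
\]
For a perfect complex $E$ on $X\in\C$, we put $\Th(E):=\theta_1(E)^{-1}$.
\end{construction}

By construction, $\Th$ commutes with pullback, is multiplicative in exact triangles, and agrees with the earlier definition on vector bundles.

\subsection{A resolution theorem}\label{sec:resolution}

For $m\geq0$, we say that a morphism has \emph{level $m$} if its $(m+1)$-fold iterated diagonal is an immersion. Morphisms of level $m$ also have level $m+1$, and they are stable under composition and base change. Morphisms of affine schemes have level $0$. Every morphism in $\C$ has some level, because a sufficiently high diagonal is an isomorphism on classical truncations. Factoring $f$ through its graph gives the cancellation rule:
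\begin{equation}\label{eq:cancel}
\text{if $gf$ has level $m$ and $g$ has level $m+1$, then $f$ has level $m$.}
\end{equation}

Let $Q^m_k(T)$ be the classifying space of the $\infty$-category of diagrams
\[
T\to X_0\to\dots\to X_k
\]
in which each $X_{j-1}\to X_j$ is smooth of level $m$. Morphisms are cartesian morphisms of chains under $T$. These spaces form simplicial presheaves $Q^m_\bullet$, and we put $Q_\bullet=\colim_mQ^m_\bullet$.

Base change along $T\to X_k$ is right adjoint to the inclusion of the groupoid of diagrams with $X_k=T$. So $Q^m_k(T)$ is also the space of such chains of pointed $T$-stacks ending in $T$. In particular, $Q^m_0=*$.

\begin{prop}\label{prop:resolution}
The map $|Q^0_\bullet|\to|Q_\bullet|$ is an equivalence after sheafification.
\end{prop}

\begin{proof}
It suffices to treat $|Q^m_\bullet|\to|Q^{m+1}_\bullet|$.

\smallskip
\emph{Step 1. Reduction to a contractibility statement.}
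Let $C_{p,q}\subset Q^{m+1}_{p+1+q}$ be the bisimplicial presheaf of those chains of pointed $T$-stacks
\[
X_0\to\dots\to X_p\to Y_0\to\dots\to Y_q=T
\]
in which the maps between the $X_j$ have level $m$. Repeating $X_p$ is an extra degeneracy in the $q$-direction. It gives compatible equivalences
\[
|C_{p,\bullet}|\simeq Q^m_p\qquad\text{and}\qquad|Q^{m+1}_{p+1+\bullet}|\simeq Q^{m+1}_p .
\]
So our map is the total realization of the inclusion $C_{\bullet,\bullet}\to Q^{m+1}_{\bullet+1+\bullet}$. Likewise, repeating $Y_0$ gives $|Q^{m+1}_{\bullet+1+q}|\simeq Q^{m+1}_q$. It is therefore enough to show that $|C_{\bullet,q}|\to Q^{m+1}_q$ is an equivalence after sheafification, for every $q$.

The fiber of this map over a $T$-point $Y_\bullet$ is the presheaf $T'\mapsto|\mathcal A(T')|$ on $\C_{/T}$. Here the objects of $\mathcal A(T')$ are pointed $T'$-stacks with a pointed smooth map of level $m+1$ to $Y_{0,T'}$. Its morphisms are pointed smooth maps of level $m$ over $Y_{0,T'}$. We must show that the sheafification of $|\mathcal A|$ is final.

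\smallskip
\emph{Step 2. Contractibility.}
Let $\mathcal A_0\subset\mathcal A$ be the full subcategory of objects whose map to $Y_0$ has level $m$. It has the final object $Y_0$. So it suffices to show that $|\mathcal A_0|\to|\mathcal A|$ is an equivalence after sheafification.

We use Quillen's Theorem~A. Its proof is the bisimplicial argument of Step 1, so it applies to sheaves. It reduces us to showing that, for each $X\in\mathcal A(T')$, the presheaf
\[
T''\mapsto|\mathcal A_0(T'')_{/X}|
\]
on $\C_{/T'}$ has final sheafification.

If $\mathcal A_0(T'')_{/X}$ has an object $U'$, then the natural maps $U\leftarrow U\times_XU'\to U'$ show that it is weakly contractible. It remains to find such an object locally. After passing to a smooth cover, we may assume that $T''$ is affine and that the base point of $X$ lifts to an affine scheme $U'$ that is smooth over $X$. The map $U'\to T''$ has level $0$, while $X\to T''$ and $Y_0\to T''$ have level $m+1$. By \eqref{eq:cancel}, both $U'\to X$ and $U'\to Y_0$ have level $m$, as required.
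\end{proof}

\subsection{The dualizing object}

\begin{thm}\label{thm:stacks}
For every smooth morphism $f\colon X\to Y$ of Artin stacks, there is a canonical equivalence $f^!(-)\simeq f^*(-)\otimes\Th(\rT_f)$, compatible with arbitrary base change.
\end{thm}

\begin{proof}
\emph{Step 1. The defect of purity.}
Let $\Ch'_k\subset\Ch_k$ be the subcategory of those morphisms that also induce isomorphisms on the cotangent complexes of all steps. It contains the three kinds of morphisms in Lemma~\ref{lem:admissible}. The perfect complexes $(\mathbf L_{X_i/X_j}[-1])^\vee$ extend $N$ to a simplicial map $M(\Ch'_\bullet)\to\rS_\bullet\Perf$. Put
\[
\delta:=\omega_\bullet\otimes(\theta_\bullet\circ N)^{-1}\colon M(\Ch'_\bullet)\to B_\bullet\Pic .
\]
Theorem~\ref{thm:purity}(2) trivializes the restriction of $\delta$ to $M(\Fl_\bullet)$.

\smallskip
\emph{Step 2. Passing to diagonals.}
Let $\widetilde Q_k(T)$ be the classifying space of the $\infty$-category of diagrams
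\[
T\to V\to X_0\to\dots\to X_k
\]
in which all maps except the first are smooth. A morphism $(V',X')\to(V,X)$ is a map of diagrams under $T$ such that $X'\to X$ is cartesian and $V'\to V\times_{X_0}X'_0$ is smooth. The simplicial operators act on the $X_j$ and leave $V$ unchanged. Let $\widetilde Q^0_\bullet$ be the variant in which the steps of $X$ have level $0$. Forgetting $V$ has a right adjoint, given by $V=X_0$. Hence $\widetilde Q_\bullet\simeq Q_\bullet$ and $\widetilde Q^0_\bullet\simeq Q^0_\bullet$.

To such a diagram, assign the chain of smooth $X_k$-stacks
\[
V\times_{X_0}V\to V\times_{X_1}V\to\dots\to V\times_{X_k}V,
\]
with its diagonal $T$-point. A morphism of diagrams induces the composition of a smooth base change and the base change along $X'_k\to X_k$. By Lemma~\ref{lem:admissible}, we obtain a simplicial map
\[
d\colon\widetilde Q_\bullet\to M(\Ch'_\bullet).
\]
The $j$-th step of the displayed chain is a base change of the diagonal of $X_{j-1}\to X_j$. So the restriction of $d$ to $\widetilde Q^0_\bullet$ factors through $M(\Fl_\bullet)$.

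\smallskip
\emph{Step 3. End of the proof.}
Steps 1 and 2 trivialize $\delta\circ d$ on $Q^0_\bullet$. By Proposition~\ref{prop:resolution}, this trivialization extends uniquely to $Q_\bullet$. In degree $1$, with $V=X$, it is an isomorphism
\[
\omega_{\Delta_f}\simeq\theta_1\bigl((\mathbf L_{\Delta_f}[-1])^\vee\bigr)=\Th(\rT_f)^{-1},
\]
defined for every smooth $f$ and natural for base change. Lemma~\ref{lem:diagonal} now gives $\omega_f\simeq\Th(\rT_f)$. The theorem follows because $f$ is cohomologically smooth.
\end{proof}

\begin{thebibliography}{DFJ26}

\bibitem[AC12]{AC} D.~Arinkin, A.~C\u ald\u araru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. 231 (2012).

\bibitem[AHI24]{AHI} T.~Annala, M.~Hoyois, R.~Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.

\bibitem[Ayo07]{Ayoub} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I}, Ast\'erisque 314 (2007).

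\bibitem[CD19]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CM21]{CM} D.~Clausen, A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).

\bibitem[CS22]{CS} D.~Clausen, P.~Scholze, \emph{Condensed mathematics and complex geometry}, lecture notes, 2022.

\bibitem[DFJ26]{DFJ} F.~D\'eglise, N.~Feld, F.~Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.

\bibitem[EM54]{EM} S.~Eilenberg, S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. 60 (1954).

\bibitem[Fis26]{Fis} W.~Fisher, \emph{Exchange theorems and coherent duality in six functors}, arXiv:2607.12123.

\bibitem[Fon18]{Fon} E.~Fontes, \emph{Weight structures and the algebraic $K$-theory of stable $\infty$-categories}, arXiv:1812.09751.

\bibitem[HM24]{HM} C.~Heyer, L.~Mann, \emph{$6$-functor formalisms and smooth representations}, arXiv:2410.13038.

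\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Hub96]{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[Kha19]{Khan} A.~A.~Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem[Kip26]{Kipp} N.~Kipp, \emph{A six-functor formalism for syntomic cohomology}, arXiv:2608.15744.

\bibitem[KR18]{KR} A.~A.~Khan, D.~Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[MV99]{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[NS89]{NS} Yu.~P.~Nesterenko, A.~A.~Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).

\bibitem[Qui73]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

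\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Sch17]{Sch} M.~Schlichting, \emph{Euler class groups and the homology of elementary and special linear groups}, Adv. Math. 320 (2017).

\bibitem[Tan26]{Tang} L.~Tang, \emph{The $\mathbf P^1$-motivic Gysin map}, arXiv:2604.24888.

\bibitem[TT90]{TT} R.~W.~Thomason, T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Zav23]{Zav} B.~Zavyalov, \emph{Poincar\'e Duality in abstract $6$-functor formalisms}, arXiv:2301.03821, revised version.

\bibitem[Zav24]{Zav2} B.~Zavyalov, \emph{Some foundational results in adic geometry}, preprint, 2024.

\bibitem[Zha26]{Zhang} R.~Zhang, \emph{Grothendieck's six-functor formalism for non-$\mathbb A^1$-invariant motivic theory}, arXiv:2612.38029.

\end{thebibliography}
\end{document}
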